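# The parabolic co-area formula by stretching time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hershkovits proved that, on a Euclidean rectifiable subset of space-time, parabolic Hausdorff measure is a constant multiple of the time integral of the Hausdorff measures of the slices. He deduced a bound on the parabolic measure of the space-time track of a mean curvature flow. We give a short proof of both results, with explicit constants. The new step is an elementary inequality valid for every set: its suitably normalized parabolic measure is at most $1/\lambda$ times the Euclidean spherical measure of the set obtained by stretching time by $\lambda$. The co-area formula follows by letting $\lambda\to\infty$.

## 1. Introduction

Fix integers $0\le k\le n$. We write points of $\mathbb R^{1+n}$ as $(t,x)$, and put $E_t=\{x:(t,x)\in E\}$. The parabolic metric is
$$d_{\rm par}\big((t,x),(s,y)\big)=\max\{|t-s|^{1/2},\,|x-y|\}.$$

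Let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$. In the Euclidean and parabolic Hausdorff measures $\mathcal H^m$ and $\mathcal H^m_{\rm par}$, a nonempty covering set of diameter $d$ in the relevant metric costs $\omega_m(d/2)^m$, with $0^0=1$. The spherical measure $\mathcal S^m$ is defined like $\mathcal H^m$, using only covers by Euclidean balls. A subscript $\delta$ denotes the infimum of the total cost over countable covers by sets of diameter at most $\delta$.

A set is *$m$-rectifiable* if it is $\mathcal H^m$-measurable and is covered, up to an $\mathcal H^m$-null set, by countably many Lipschitz images of $[0,1]^m$. Rectifiability always refers to the Euclidean metric.

We prove the following two results, which are Theorems D and C of Hershkovits [He].

**Theorem 1 (parabolic co-area formula).** *Let $M\subset\mathbb R^{1+n}$ be $(k+1)$-rectifiable, and let $g:M\to[0,\infty]$ be measurable with respect to $\mathcal H^{k+1}$ or $\mathcal H^{k+2}_{\rm par}$. Then*
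$$\int_M g\,d\mathcal H^{k+2}_{\rm par}=\frac{\pi}{2(k+2)}\int_{\mathbb R}\int_{M_t}g(t,x)\,d\mathcal H^k(x)\,dt .$$
*The same holds for real-valued $\mathcal H^{k+2}_{\rm par}$-integrable $g$.*

On the time axis, $d\mathcal H^2_{\rm par}=\frac\pi4\,dt$ directly from the definition. So this is the formula of [He], with its constant evaluated as $c_1(k)=2/(k+2)$.

**Theorem 2 (measure of the space-time track).** *Let $k\ge1$, and let $T_0$ be a compactly supported integral $k$-cycle in $\mathbb R^n$ of mass $m_0<\infty$. Let $(T,\{\nu_t\})$ be an enhanced motion starting from $T_0$, where the current $T$ is carried by the rectifiable set $X$ with multiplicity $\theta$. Then $\mu=\theta\,\mathcal H^{k+2}_{\rm par}\llcorner X$ depends only on $T$, and*
$$\mu(\mathbb R^{1+n})\le \frac{1}{8(k+2)}\,m_0^{(k+2)/k}.$$

Enhanced motions are recalled in Section 4.

### Previous work

The proof of Theorem 1 occupies most of [He]. After treating null sets and the flat case, it splits $M$ according to whether the tangent plane is horizontal. A density argument shows that the horizontal part is negligible. The remaining part is parametrized by time-preserving Lipschitz maps. For these maps, a four-step volume estimate, a linear case, a multiplicity lemma and a partition lemma lead to a parabolic area formula, from which the theorem follows.

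I know of no other written proof of the full statement. The closest later results are these.

- Mourgoglou and Puliatti [MP] use the formula, and mention without proof an extension to a class of parabolically rectifiable sets.
- Bortz, Hoffman, Hofmann, Luna-Garcia and Nyström [BHHLN, Appendix B] show in codimension one that the slice integral is at most a constant times the parabolic measure. They show that the two are comparable on parabolic uniformly rectifiable sets, but not in general.
- Mattila [Mat] develops parabolic rectifiability through graphs with small Lipschitz constant. He proves that Euclidean $(k+1)$-rectifiable sets are parabolic $(k+2)$-rectifiable. Liu and Workman [LW] use his theory to express the space-time measure of a Brakke flow through parabolic Hausdorff measure.
- Magnani [Mag] proves related area formulas for the spherical measure of submanifolds of homogeneous groups, by blow-up and differentiation of measures.

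### What is new

The contribution of this paper is the proof. It is convenient to normalize the parabolic measure as
$$\mathcal P:=\frac{4\omega_k}{\omega_{k+2}}\,\mathcal H^{k+2}_{\rm par}=\frac{2(k+2)}{\pi}\,\mathcal H^{k+2}_{\rm par},$$
so that **a set of parabolic diameter $d$ costs $\omega_k(d/2)^k\,d^2$**. Let $L_\lambda(t,x)=(\lambda t,x)$, and let $\int^*$ denote the upper integral.

**Proposition 3.** *For every set $E\subset\mathbb R^{1+n}$ and every $\lambda>0$,*
$$\int^*_{\mathbb R}\mathcal H^k(E_t)\,dt\ \le\ \mathcal P(E)\ \le\ \frac1\lambda\,\mathcal S^{k+1}(L_\lambda E).$$

The right-hand inequality is the new ingredient. Both outer terms are Euclidean, and for rectifiable sets of finite measure the Jacobian of the linear map $L_\lambda$ shows that they agree in the limit $\lambda\to\infty$.

This one computation treats null sets, horizontal tangent planes and non-horizontal tangent planes together. It needs no charts, no flat case, no parabolic area formula and no theory of parabolic densities or rectifiability. The only property of the parabolic measure used in the estimates is its definition. The outside inputs are the Euclidean area, co-area, density and Vitali theorems, which the proof in [He] also uses.

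Several ideas are borrowed. The left-hand inequality is the classical argument for Eilenberg's inequality [F, 2.10.25]. Cutting a Euclidean cover into short time intervals gives the rough bound $\mathcal H^{k+2}_{\rm par}\le C\mathcal H^{k+1}$ in [He, Lemma 3.2] and [Mat, Lemma 2.1]. Stretching time is analogous to the Riemannian approximation of sub-Riemannian metrics [CDPT], and also occurs in Ilmanen's elliptic regularization [I1].

## 2. Proof of Proposition 3

**Lower bound.** Cover $E$ by sets of parabolic diameters $d_i\le\delta$. The $i$-th set lies over a closed time interval $I_i$ of length $d_i^2$, and its slices have diameter at most $d_i$. Hence
$$\mathcal H^k_\delta(E_t)\le f(t):=\sum_i\omega_k(d_i/2)^k\,\mathbf 1_{I_i}(t),$$
and $\int f\,dt$ is exactly the cost of the cover. For $\delta=1/j$, choose a cover of cost at most $\mathcal P(E)+1/j$, and call the resulting function $f_j$. Then $\mathcal H^k(E_t)\le\liminf_j f_j(t)$ for every $t$, and Fatou's lemma gives the bound.

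**Upper bound.** Consider a cylinder $Z=[t,t+h]\times \overline B(x,\rho)$ with $0<2\rho\le\delta$. Cut it in time into at most $h/(4\rho^2)+1$ pieces of duration at most $4\rho^2$. Each piece has parabolic diameter at most $2\rho$, so
$$\mathcal P_\delta(Z)\le\omega_k\rho^k\,(h+4\rho^2).\tag{1}$$

Next we cover a ball by a stack of cylinders. Divide $[-1,1]$ into $N$ equal closed intervals, and let $\rho_j\in(0,1]$ be the maximum of $\sqrt{1-s^2}$ on the $j$-th one. As $N\to\infty$, the Riemann sums
$$U_N:=\frac2N\sum_{j=1}^N\omega_k\rho_j^k\quad\text{converge to}\quad\int_{-1}^1\omega_k(1-s^2)^{k/2}\,ds=\omega_{k+1}.$$

If $B\subset\mathbb R^{1+n}$ is a Euclidean ball of radius $r\le\delta/2$, then $L_\lambda^{-1}B$ is covered by $N$ cylinders of duration $2r/(N\lambda)$ and radii $r\rho_1,\dots,r\rho_N$. By (1),
$$\mathcal P_\delta(L_\lambda^{-1}B)\le\sum_{j=1}^N\omega_k(r\rho_j)^k\Big(\frac{2r}{N\lambda}+4r^2\Big)\le\Big(\frac1\lambda+N\delta\Big)U_N\,r^{k+1}.$$
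Sum this over a cover of $L_\lambda E$ by such balls, and take the infimum over covers:
$$\mathcal P_\delta(E)\le\Big(\frac1\lambda+N\delta\Big)\frac{U_N}{\omega_{k+1}}\,\mathcal S^{k+1}_\delta(L_\lambda E).$$
Let $\delta\to0$ and then $N\to\infty$. ∎

## 3. Proof of Theorem 1

We use three textbook facts about a Borel $(k+1)$-rectifiable set $E\subset\mathbb R^{1+n}$ with $\mathcal H^{k+1}(E)<\infty$. Its approximate tangent plane $T_pE$ exists at $\mathcal H^{k+1}$-almost every $p\in E$.

**(a) Spherical measure** [F, 3.2.26]. We have $\mathcal S^{k+1}(E)=\mathcal H^{k+1}(E)$.

**(b) Area formula** [F, 3.2.20]. If $L$ is an invertible linear map, and $J(p)$ is the Jacobian of its restriction to $T_pE$, then $\mathcal H^{k+1}(LE)=\int_EJ\,d\mathcal H^{k+1}$.

**(c) Co-area formula** [F, 3.2.22]. Let $a(p)\le1$ be the length of the orthogonal projection of $\partial_t$ onto $T_pE$. Then $t\mapsto\mathcal H^k(E_t)$ is measurable, and $\int_E a\,d\mathcal H^{k+1}=\int\mathcal H^k(E_t)\,dt$.

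Fact (a) is a direct consequence of $E$ having density one almost everywhere [F, 3.2.19]. Indeed, Vitali's theorem for the measure $\mathcal H^{k+1}\llcorner E$ covers almost all of $E$ by disjoint, arbitrarily small balls $B$ whose radii satisfy $\omega_{k+1}r^{k+1}\le(1+\varepsilon)\mathcal H^{k+1}(E\cap B)$. The remainder is $\mathcal S^{k+1}$-null, because $\mathcal H^{k+1}\le\mathcal S^{k+1}\le2^{k+1}\mathcal H^{k+1}$.

**The formula for sets.** Let $E$ be as above. The intersection of $T_pE$ with $\{t=0\}$ has dimension at least $k$. So $T_pE$ has an orthonormal basis with $e_1,\dots,e_k\in\{t=0\}$ and $e_0=(a,v)$, where $a=a(p)$ and $|v|\le1$.

The map $L_\lambda$ fixes $e_1,\dots,e_k$ and sends $e_0$ to $(\lambda a,v)$, which is still orthogonal to them. Its Jacobian on $T_pE$ is therefore
$$J=|(\lambda a,v)|\le\lambda a+1.$$
Apply Proposition 3, then (a) to the rectifiable set $L_\lambda E$, then (b) and (c):
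$$\begin{aligned}
\int\mathcal H^k(E_t)\,dt\ \le\ \mathcal P(E)\ &\le\ \frac1\lambda\,\mathcal H^{k+1}(L_\lambda E)\\
&\le\ \int_E\Big(a+\frac1\lambda\Big)d\mathcal H^{k+1}
\ =\ \int\mathcal H^k(E_t)\,dt+\frac{\mathcal H^{k+1}(E)}{\lambda}.
\end{aligned}$$
Letting $\lambda\to\infty$ gives
$$\mathcal P(E)=\int\mathcal H^k(E_t)\,dt\ \le\ \mathcal H^{k+1}(E).\tag{2}$$

**From sets to functions.** This step is routine. Both $\mathcal H^{k+1}$ and $\mathcal P$ are Borel regular, and the two metrics have the same Borel sets. By (2), every $\mathcal H^{k+1}$-null set is $\mathcal P$-null. Also, $M$ is covered by countably many disjoint Borel sets to which (2) applies. Hence both measures are $\sigma$-finite on $M$, and the equality in (2) holds for every Borel set contained in $M$.

A subset of $M$ that is measurable for either measure is thus the union of a Borel set and a $\mathcal P$-null set. By the lower bound in Proposition 3, almost every slice of a $\mathcal P$-null set is $\mathcal H^k$-null. So
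$$\int_Mg\,d\mathcal P=\int_{\mathbb R}\int_{M_t}g\,d\mathcal H^k\,dt$$
holds for measurable indicator functions. It extends to nonnegative $g$ by monotone convergence, and to integrable $g$ by taking positive and negative parts. Since $\mathcal H^{k+2}_{\rm par}=\frac{\pi}{2(k+2)}\mathcal P$, this is Theorem 1. ∎

## 4. Proof of Theorem 2

This deduction follows [He]. We include it, together with the extinction estimate, for completeness.

An enhanced motion, as constructed by Ilmanen [I1, 8.1] and used in [He], consists of a locally integral $(k+1)$-current $T$ in $[0,\infty)\times\mathbb R^n$ and an integral $k$-dimensional Brakke flow $\{\nu_t\}_{t\ge0}$. They satisfy
$$\partial T=T_0,\qquad \nu_0=\|T_0\|,\qquad \|T_t\|\le\nu_t,$$
where $\|T_t\|$ is the mass measure of the slice of $T$ at time $t$. We use the following standard facts.

- For almost every $t$, we have $\|T_t\|=\theta(t,\cdot)\,\mathcal H^k\llcorner X_t$ [S, §28].
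- The mass $\nu_t(\mathbb R^n)$ is nonincreasing, and $\nu_t$ is integer rectifiable for almost every $t$.
- Huisken's monotonicity formula holds ([Hu]; for Brakke flows, [I2, Lemma 7]). With $\Phi_s(x)=(4\pi s)^{-k/2}e^{-|x|^2/4s}$, it gives, for $s,t>0$ and $p\in\mathbb R^n$,
$$\int\Phi_s(x-p)\,d\nu_t(x)\le\int\Phi_{s+t}(x-p)\,d\nu_0(x).\tag{3}$$

Suppose that $t>0$ and that $\nu_t$ is nonzero and integer rectifiable. Choose a point $p$ at which $\nu_t$ has an approximate tangent plane of multiplicity at least one. The Gaussian $\Phi_1$ has integral one over every $k$-plane through the origin. Rescaling about $p$ by $s^{-1/2}$ therefore shows that the left side of (3) has lower limit at least $1$ as $s\to0$. The right side is at most $(4\pi t)^{-k/2}m_0$. Hence
$$t\le t_*:=\frac{m_0^{2/k}}{4\pi}.$$
So $\nu_t=0$ for almost every $t>t_*$, and then for every $t>t_*$ because the mass is nonincreasing.

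The current $T$ determines $\theta\mathbf 1_X$ up to an $\mathcal H^{k+1}$-null set. Such sets are $\mathcal P$-null by (2), so $\mu$ is well defined. Finally, Theorem 1 with $g=\theta$ gives
$$\mu(\mathbb R^{1+n})=\frac{\pi}{2(k+2)}\int_0^\infty\|T_t\|(\mathbb R^n)\,dt\le\frac{\pi}{2(k+2)}\,t_*m_0=\frac{m_0^{(k+2)/k}}{8(k+2)}.\qquad∎$$

**Remark.** Theorems A and B of [He] do not use the co-area formula. Their proofs there take only a few lines, and I claim no simplification of them. The argument is as follows.

Let $\tau\le t_*$ be the extinction time and let $\pi_x(t,x)=x$. Ilmanen's construction [I1, 8.1] gives, for every interval $I$,
$$\mathbf M\big[(\pi_x)_\#\big(T\llcorner(I\times\mathbb R^n)\big)\big]\le|I|^{1/2}m_0 .$$
For almost every $s>\tau$ the slice $T_s$ vanishes, so $\partial(T\llcorner\{t<s\})=T_0$. Project and let $s\downarrow\tau$. The displayed estimate gives convergence in mass to $S=(\pi_x)_\#(T\llcorner\{t\le\tau\})$. Thus $\partial S=T_0$ and
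$$\mathbf M[S]\le\tau^{1/2}m_0\le\frac{m_0^{(k+1)/k}}{\sqrt{4\pi}}.$$
This is Theorem B. The first inequality, together with the fact that an optimal filling of $T_0$ has mass at most $\mathbf M[S]$, is Theorem A.
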